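\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\IndE}[1]{\mathsf{Ind}\,\mathscr{E}_{#1}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\IPT}{\mathsf{IPT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\Sub}{\Sigma^0_2\text{-}\mathsf{Subset}}
\newcommand{\lec}{\leq_{\mathrm{c}}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
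\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Indivisibility and cohesiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{indivisibility, cohesive principle, Ramsey's theorem, computable
reducibility, $\omega$-models, PA degrees}

\begin{abstract}
Every finite coloring of the equivalence relation $\E$ with infinitely many
classes, all infinite, admits a monochromatic copy of $\E$. Gill placed the
problem of finding such a copy strictly between $\SRT^2$ and $\RT^2$ in the
Weihrauch degrees. He conjectured that the cohesive principle $\COH$ is not
computably reducible to it, and that it is not computably reducible to $\SRT^2$.
We refute the first statement and prove the second. There is a computable
$2$-coloring of $\E$ for which the jump of every monochromatic copy has PA degree
relative to $\emptyset'$. Consequently the problem has the same $\omega$-models as
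$\RT^2_2$, and is strictly stronger than $\SRT^2$ even in $\omega$-models. The
construction also gives a $\Sigma^0_2$ set such that every infinite subset of it
or of its complement has a jump of PA degree relative to $\emptyset'$, answering
questions of Flood and of Patey. It further reduces $\COH$ to the increasing
polarized Ramsey theorem, the thin set theorem for pairs, and the
Erd\H{o}s--Moser theorem.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of combinatorics can be read as problems: given an instance, such as
a coloring, find a solution, such as a homogeneous set. Reverse mathematics and
computability theory compare two theorems by asking whether the ability to solve
one brings with it the ability to solve the other. The best-studied example is
Ramsey's theorem for pairs, $\RT^2_2$, which splits into a stable part $\SRT^2_2$
and a cohesive part $\COH$ \cite{CJS}. Monin and Patey \cite{MP} proved that the
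stable part does not imply the cohesive part in $\omega$-models. We show here that
a slight departure from stability already yields cohesiveness. The departure in
question comes from structural Ramsey theory.

\begin{defi}
Let $\E$ be the equivalence relation on $\N\times\N$ whose classes are the
\emph{columns} $\{x\}\times\N$. The \emph{indivisibility problem} $\IndE{k}$ has
as instances the colorings $c\colon\N\times\N\to k$. A solution to $c$ is a
monochromatic copy of $\E$, that is, a monochromatic set which meets infinitely
many columns and has infinite intersection with each column it meets. In
$\IndE{\N}$, any coloring with finite range is allowed.
\end{defi}

These problems were studied by Gill \cite{Gill}. (He allows arbitrary
presentations of $\E$, and shows that this makes no difference for the
reducibilities used here.) His main theorem on $\E$, proved jointly with Westrick,
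is that $\SRT^2_k\leW\IndE{k}\leW\RT^2_k$, while $\RT^2_2\not\lec\IndE{\N}$ and
$\IndE{2}\not\leW\SRT^2_\N$. He conjectured \cite[\S6]{Gill} that both separations
can be strengthened, to
\[
  \COH\not\lec\IndE{\N}\qquad\text{and}\qquad\IndE{2}\not\lec\SRT^2_\N.
\]
We settle both parts of the conjecture and determine the strength of $\IndE{k}$ in
$\omega$-models (Theorem~\ref{eqthm}):
\begin{itemize}
\item The first part is false. In fact $\COH\lec\IndE{2}$.
\item The second part is true, and remains true if any number of applications of
  $\SRT^2_\N$ is allowed: $\IndE{2}\not\leq_\omega\SRT^2_\N$.
\item $\IndE{2}$ and $\RT^2_2$ have the same $\omega$-models. Two successive
  applications of $\IndE{k}$ solve $\RT^2_k$, and by Gill's theorem one does not.
\end{itemize}
All of this rests on a single construction (Theorem~\ref{main}), which has
consequences for other principles as well (Theorem~\ref{others}):
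\begin{itemize}
\item There is a $\Sigma^0_2$ set such that every infinite subset of it or of its
  complement has a jump of PA degree relative to $\emptyset'$. By \cite{MP}, no
  $\Delta^0_2$ set has this property.
\item $\COH$ is computably reducible to each of $\IPT^2_2$, $\TS^2$ and $\EM$, and
  $\IPT^2_2$ has the same $\omega$-models as $\RT^2_2$.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:tracks} introduces a $\Pi^0_1(\emptyset')$ class and proves an
oscillation lemma for its subclasses. The construction and its application to $\E$
are in Section~\ref{sec:eq}, and the other applications are in
Section~\ref{sec:other}. Section~\ref{sec:further} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We refer to Soare \cite{Soare} for computability theory, and to Dzhafarov and
Mummert \cite{DM} for problems and reductions. A number $k$ is identified with
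$\{0,\dots,k-1\}$, and $2^i$ is the set of binary strings of length $i$. We write
$z\restr r$ for the first $r$ bits of $z$, $[\sigma]$ for the set of infinite
binary sequences extending $\sigma$, and $[U]$ for the set of paths through a tree
$U$. For a partial function $\chi$, the expression $\chi(x)\neq q$ includes the
case that $\chi(x)$ is undefined.

\begin{defi}
Let $P$ and $Q$ be problems.
\begin{itemize}
\item $P\lec Q$ if every instance $X$ of $P$ computes an instance of $Q$ such that,
  for each solution $Y$ of the latter, $X\oplus Y$ computes a solution of $X$. If
  both computations are given by fixed Turing functionals, we write $P\leW Q$.
\item A Turing ideal is an \emph{$\omega$-model} of $P$ if it contains a solution
  to each instance of $P$ that it contains. We write $P\leq_\omega Q$ if every
  $\omega$-model of $Q$ is one of $P$.
\end{itemize}
\end{defi}

Thus $\leW$ implies $\lec$, which implies $\leq_\omega$. Our benchmarks are the
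following.
\begin{itemize}
\item $\RT^2_k$: given $f\colon[\N]^2\to k$, find an infinite set $H$ such that $f$
  is constant on $[H]^2$.
\item $\SRT^2_k$: the same problem for \emph{stable} $f$, meaning that
  $\lim_y f\{x,y\}$ exists for all $x$.
\item $\RT^2_\N$ and $\SRT^2_\N$: the same problems for colorings with arbitrary
  finite range.
\item $\COH$: given sets $R_0,R_1,\dots$, find an infinite \emph{cohesive} set,
  one which for each $n$ is almost contained in $R_n$ or in its complement.
\end{itemize}
By the usual induction on the number of colors,
$\RT^2_\N\equiv_\omega\RT^2_2$ and $\SRT^2_\N\equiv_\omega\SRT^2_2$.

Write $Y\gg X$ if $Y$ has PA degree relative to $X$, that is, if $Y$ computes a
path through every infinite $X$-computable binary tree. We have $X'\gg X$, and
there is an infinite $X$-computable binary tree all of whose paths are $\gg X$. We
freely use the basic facts about $\Pi^0_1(Y)$ subclasses of $(2^\N)^n$. They are
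closed under finite products, finite intersections and projections; their
emptiness is a $\Sigma^0_1(Y)$ property; and the members of a finite one are
$Y$-computable. We also quote four theorems.

\begin{thm}[Jockusch and Stephan \cite{JS}, relativized]\label{JS}
If $(X\oplus G)'\gg X'$, then $X\oplus G$ computes a cohesive set for each
$X$-computable sequence of sets.
\end{thm}

\begin{thm}[Monin and Patey \cite{MP}]\label{MP}
If $Z'\not\gg\emptyset'$ and $A$ is $\Delta^0_2(Z)$, then $A$ or its complement has
an infinite subset $G$ with $(Z\oplus G)'\not\gg\emptyset'$. Hence there is an
$\omega$-model of $\SRT^2_2$ in which no set has a jump $\gg\emptyset'$.
\end{thm}

\begin{thm}[Cholak, Jockusch and Slaman \cite{CJS}]\label{CJS}
If $Y\gg\emptyset'$, then every computable instance of $\RT^2_2$ has a solution $H$
with $H'\leq_T Y$.
\end{thm}

\begin{thm}[Gill {\cite[\S5]{Gill}}]\label{Gill}
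For $k\geq2$ and for $k=\N$ we have $\SRT^2_k\leW\IndE{k}\leW\RT^2_k$. Moreover,
$\RT^2_2\not\lec\IndE{\N}$.
\end{thm}

\section{Frozen tracks and oscillation}\label{sec:tracks}

Call a set $G$ \emph{weak} if it is infinite and $G'\not\gg\emptyset'$. In that case
$G'$ does not compute $\emptyset''$, and so $G$ does not compute $\emptyset'$. In
this section we build a class $\Omega$, independent of $G$, whose nonempty
$\Pi^0_1(G')$ subclasses have a rich structure whenever $G$ is weak.

Fix a computable bijection $\langle\cdot,\cdot\rangle\colon\N^2\to\N$ with
$\langle k,n\rangle\geq k$. The positions $\langle k,n\rangle$, $n\in\N$, form
\emph{track} $k$. For $z\in2^\N$ put $z^{[k]}(n)=z(\langle k,n\rangle)$. Let $N_k$
be the set of positions on the tracks $j\geq k$. If $z$ and $t$ are both infinite
sequences, or are strings of the same length, write $z\equiv_k t$ when they agree
at all positions in $N_k$. These equivalence relations become coarser as $k$
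increases.

We use Dekker's deficiency construction \cite{Dekker}, relative to $\emptyset'$.
Let $w_0,w_1,\dots$ be an injective $\emptyset'$-computable enumeration of
$\emptyset''$. Track $k$ \emph{freezes at stage $s$} if $s$ is the least number
greater than $k$ with $w_s<w_k$. A track is \emph{frozen} if it freezes at some
stage, and $M$ is the set of tracks which are not frozen. Note the following.
\begin{itemize}
\item $M$ is infinite, since for each $n$ it contains the $k\geq n$ which minimizes
  $w_k$.
\item $M\oplus\emptyset'$ computes $\emptyset''$, since for $k\in M$ no number
  below $w_k$ is enumerated after stage $k$.
\item If $k$ freezes at stage $s$, then every $j\in[k,s)$ is frozen, since
  $w_j\geq w_k>w_s$.
\end{itemize}
Let $U$ be an infinite $\emptyset'$-computable binary tree all of whose paths are
$\gg\emptyset'$, and let $\sigma_s$ be its leftmost string of length $s$.

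\begin{defi}
$\Omega$ is the set of $z\in2^\N$ such that $z^{[k]}\in[U]$ for all $k\in M$, and
$z^{[k]}=\sigma_s0^\N$ whenever $k$ freezes at stage $s$.
\end{defi}

The class $\Omega$ is nonempty. It is $\Pi^0_1(\emptyset')$, because its first
clause can be replaced by the requirement that $z^{[k]}\restr s\in U$ whenever $k$
has not frozen by stage $s$. All members of $\Omega$ agree on each frozen track,
and $\emptyset'$ knows their common value there once it sees the track freeze.

For the rest of this section fix a weak set $G$. An \emph{effective class} is a
$\Pi^0_1(G')$ subclass of some $\Omega^n$.

\begin{lem}\label{freeze}
If $f$ is a total $G'$-computable function, then for some $k$ all tracks in
$[k,f(k)]$ are frozen.
\end{lem}
\begin{proof}
Otherwise no $k$ freezes at a stage greater than $f(k)$. Then $G'$ computes $M$,
and hence $\emptyset''$.
\end{proof}

The next two lemmas allow us to pull points apart and to bring them together.

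\begin{lem}\label{split}
A nonempty effective class $\cC\subseteq\Omega$ meets infinitely many
$\equiv_k$-classes, for every $k$.
\end{lem}
\begin{proof}
Take $j\in M$ with $j\geq k$. Then $\{z^{[j]}:z\in\cC\}$ is a nonempty
$\Pi^0_1(G')$ subclass of $[U]$. It has no $G'$-computable member, so it is
infinite.
\end{proof}

\begin{lem}\label{merge}
For each nonempty effective class $\cC\subseteq\Omega^n$ there are a number $k$ and
a tuple in $\cC$ whose entries are pairwise $\equiv_k$.
\end{lem}
\begin{proof}
Let $\cC_{k,s}$ be the class of tuples in $\cC$ whose entries agree on all tracks in
$[k,s]$. If the lemma fails, then by compactness, for each $k$ there is an $s$ with
$\cC_{k,s}=\emptyset$. The oracle $G'$ can find such an $s$; call it $f(k)$. For
the $k$ given by Lemma~\ref{freeze} we have $\cC_{k,f(k)}=\cC\neq\emptyset$, a
contradiction.
\end{proof}

We now attach integers to pairs of points by counting changes of direction. The
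idea that such a count cannot be kept away from any residue class comes from the
oscillation colorings of Todor\v{c}evi\'c \cite{Tod}, although we use no result of
that theory. Let $z,t$ be infinite sequences, or strings of the same length. If
$z\equiv_j t$, put $d_j(z,t)=0$. Otherwise put $d_j(z,t)=z(\pi)-t(\pi)$, where
$\pi$ is the least position in $N_j$ at which $z$ and $t$ differ. Thus $d_j$
describes the lexicographic order on the $\equiv_j$-classes. For $k\leq l$ let
\[
  o_k^l(z,t)=\sum_{k\leq j<l}d_j(z,t)\,d_{j+1}(z,t).
\]
Then $o_k^{l'}=o_k^l+o_l^{l'}$ for $k\leq l\leq l'$. Say that $r$ \emph{separates
$z$ from $t$ at level $l$} if $z$ and $t$ differ at a position in $N_l$ below $r$.
The following facts are immediate.
\begin{itemize}
\item[(O1)] Each $d_j$ is antisymmetric, so each $o_k^l$ is symmetric. The numbers
  $d_j(z,t)$ for $j\geq k$, and hence $o_k^l(z,t)$, depend only on the
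  $\equiv_k$-classes of $z$ and $t$.
\item[(O2)] If $r$ separates $z$ from $t$ at level $l$, then the numbers $d_j(z,t)$
  for $j\leq l$ are nonzero and are determined by $z\restr r$ and $t\restr r$.
  Hence these strings also determine $o_k^l(z,t)$ for every $k\leq l$.
\end{itemize}

\begin{lem}\label{osc}
Let $\cR,\cT\subseteq\Omega$ be nonempty effective classes, let $k\in\N$, and let
$L$ be odd. There are $l\geq k$, $t\in\cT$ and a finite set $F\subseteq\cR$ such
that
\begin{enumerate}
\item $F$ lies in a single $\equiv_l$-class, which does not contain $t$;
\item the numbers $o_k^l(z,t)$, for $z\in F$, meet every residue class modulo $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $(l,t,F)$ a \emph{fan} if $l\geq k$, $t\in\cT$, and $F\subseteq\cR$ is a
nonempty finite set satisfying (1). Its \emph{spectrum} is
$\{o_k^l(z,t)\bmod L:z\in F\}\subseteq\Z/L\Z$. By Lemma~\ref{split} there is a fan
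with $l=k$ and $|F|=1$. Choose a fan $(l,t,F)$ whose spectrum $S$ has the largest
possible size, and write $F=\{z_1,\dots,z_n\}$. We will show that $S+4=S$. This
suffices, as $L$ is odd.

First we arrange that $t\equiv_{l+1}z_1$. Let $r$ separate $z_1$, and hence every
$z_a$, from $t$ at level $l$. Consider the tuples
$(t',z'_1,\dots,z'_n)\in\cT\times\cR^n$ which agree entrywise with
$(t,z_1,\dots,z_n)$ below $r$ and in which the $z'_a$ are pairwise $\equiv_l$. They
form a nonempty effective class, and by (O2) each of them gives a fan with spectrum
$S$. By Lemma~\ref{merge}, one of them has $t'\equiv_{l'}z'_1$ for some $l'$. The
least such $l'$ exceeds $l$, and $(l'-1,t',\{z'_1,\dots,z'_n\})$ is a fan. By (O1)
its spectrum is a translate of $S$. So, after replacing our fan by this one and
choosing $r$ anew, we may assume that $t\equiv_{l+1}z_1$.

Let $\cC$ be the class of tuples $\xi=(t^\xi,z^\xi_1,\dots,z^\xi_n)$ as in the
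previous paragraph which also satisfy $t^\xi\equiv_{l+1}z^\xi_1$. It is effective
and nonempty. Put $F^\xi=\{z^\xi_1,\dots,z^\xi_n\}$ and
$e=d_l(z_1,t)\in\{-1,1\}$. For any $\xi,\eta\in\cC$, the number
$d_j(z_a^\xi,t^\eta)$ equals $d_j(z_a,t)$ if $j\leq l$, by (O2), and equals
$d_j(t^\xi,t^\eta)$ if $j>l$, by (O1). Hence for all $l'>l$,
\begin{equation}\label{eq:cross}
  o_k^{l'}(z_a^\xi,t^\eta)
  =o_k^l(z_a,t)+e\,d_{l+1}(t^\xi,t^\eta)+o_{l+1}^{l'}(t^\xi,t^\eta).
\end{equation}

Next we choose four interlacing points of the effective class
$\cD=\{t^\xi:\xi\in\cC\}$. By Lemma~\ref{split}, $\cD$ contains four pairwise
$\equiv_{l+1}$-inequivalent points. List them in increasing order with respect to
$d_{l+1}$. By (O2) they have clopen neighborhoods $V_1,\dots,V_4$ such that
\begin{equation}\label{eq:order}
  d_{l+1}(u,v)=-1\qquad\text{whenever $u\in V_a$, $v\in V_b$ and $a<b$.}
\end{equation}
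By Lemma~\ref{merge} there is an $l'$, necessarily greater than $l+1$, for which
some quadruple in $\prod_a(\cD\cap V_a)$ has pairwise $\equiv_{l'}$ entries. These
quadruples form an effective class. Applying Lemma~\ref{split} to its first
projection, we find two of them lying in different $\equiv_{l'}$-classes. Take the
first and third entries of one, and the second and fourth entries of the other.
This gives $v_a\in\cD\cap V_a$ with
\[
  v_1\equiv_{l'}v_3,\qquad v_2\equiv_{l'}v_4,\qquad v_1\not\equiv_{l'}v_2.
\]
Choose $\xi_a\in\cC$ with $t^{\xi_a}=v_a$, and put
\[
  \alpha_{ab}=e\,d_{l+1}(v_a,v_b)+o_{l+1}^{l'}(v_a,v_b).
\]

Fix $b\in\{1,2,3,4\}$, and let $a,a'$ be the two indices of the opposite parity.
Then $(l',v_b,F^{\xi_a}\cup F^{\xi_{a'}})$ is a fan, and by \eqref{eq:cross} its
spectrum is $(S+\alpha_{ab})\cup(S+\alpha_{a'b})$. By maximality of $|S|$, these two
translates coincide. So $\alpha_{ab}-\alpha_{a'b}$ belongs to the group of integers
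$p$ with $S+p=S$. That group therefore contains
\begin{align*}
  &(\alpha_{12}-\alpha_{32})-(\alpha_{14}-\alpha_{34})
   -(\alpha_{21}-\alpha_{41})+(\alpha_{23}-\alpha_{43})\\
  &\qquad=(\alpha_{12}-\alpha_{21})-(\alpha_{32}-\alpha_{23})
   -(\alpha_{14}-\alpha_{41})+(\alpha_{34}-\alpha_{43}).
\end{align*}
By (O1), $\alpha_{ab}-\alpha_{ba}=2e\,d_{l+1}(v_a,v_b)$. So by \eqref{eq:order} this
number is $2e(-1-1+1-1)=-4e$, and $S+4=S$.
\end{proof}

\section{The countable equivalence relation}\label{sec:eq}

\subsection{Prior related work}

Given a $2$-coloring of $\E$, the columns containing infinitely many points of
color $0$, and those containing infinitely many of color $1$, form two $\Pi^0_2$
sets covering $\N$. Solving $\IndE{2}$ amounts to finding an infinite subset of one
of them. In this form the problem is Yokoyama's principle $P^2_2$, which appears in
Flood \cite{Flood} together with the question of whether $\SRT^2_2$ implies it.
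Flood also asked whether a principle $\mathsf{RKL}^{(1)}$, lying between $P^2_2$
and $\RT^2_2$, implies $\COH$. He further asked whether there is an arithmetical
set $A$ such that every infinite subset of $A$ or of its complement has a jump
$\gg\emptyset'$. Patey \cite{PateyOpen} asked whether there is any such set $A$ at
all. The relativized form of this is the question of whether $\COH$ is
omnisciently computably reducible to the pigeonhole principle; see \cite{DP}.

Earlier results pointed toward a negative answer. Theorem~\ref{MP} rules out
$\Delta^0_2$ sets $A$. Monin and Patey \cite{Pigeons} showed that no $A$ can force
the jumps of all such subsets to compute $\emptyset''$. Dzhafarov and Patey
\cite{DP} obtained a negative answer for hyperarithmetical instances when only
finitely many Turing functionals may be used to compute the cohesive set; our
reduction is not subject to that restriction. The pigeonhole principle for
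$\Sigma^0_2$ sets was studied by Benham et al.\ \cite{BDDSV} and by Le~Hou\'erou,
Levy~Patey and Mimouni \cite{LPM}. Finally, Patey \cite{PateyRainbow} separated
$\SRT^2_2$ from $\IPT^2_2$, a principle of Dzhafarov and Hirst \cite{DH} lying
between $\IndE{2}$ and $\RT^2_2$. That separation is over $\RCA$ and relies on a
nonstandard model.

\subsection{A partial coloring which cannot be avoided}

This subsection proves the following theorem.

\begin{thm}\label{main}
For every set $X$ there is a partial $X'$-computable function
$\chi\colon{\subseteq}\,\N\to\N$ with the following property. If $G$ is infinite,
$(X\oplus G)'\not\gg X'$, and $g\colon G\to\N$ is a bounded
$(X\oplus G)'$-computable function, then $\chi(x)=g(x)$ for some $x\in G$.
\end{thm}

In particular, $\chi$ takes every value on every such $G$. We give the proof for
$X=\emptyset$. For the general case, relativize this subsection and
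Section~\ref{sec:tracks} to $X$, replacing the oracle $G$ by $X\oplus G$.

Informally, the natural numbers are grouped into long intervals, and each number
carries a binary string as a label. Within each interval, $\chi$ colors labels in
steps, one step for each track, from the top down as the tracks freeze. A point of
$\Omega$ can be viewed as a guess at how the remaining tracks will freeze, so it
predicts how the coloring would continue. Suppose $\chi$ never agrees with $g$.
Then some guesses predict no agreement down to a fixed step $m$, since otherwise
$G'$ could tell which tracks never freeze. But the instructions for the steps are
read off from oscillation numbers. So Lemma~\ref{osc} finds, among these guesses,
one which issues whatever instructions we wish on a given range of steps. The
earlier steps are beyond our control, and a sparseness rule ensures that they spoil
at most one of two candidates for agreement.

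We begin with the labels. Let $T$ be a $\emptyset'$-computable tree with
$[T]=\Omega$, and let $(T_x)$ be a computable approximation to $T$. Let $h(x)$ be
$\sigma0^\N$, where $\sigma$ is the leftmost among the longest strings of length at
most $x$ all of whose nonempty initial segments lie in $T_x$. The sequences $h(x)$
are uniformly computable, and for each $n$ we have $h(x)\restr n\in T$ for almost
all $x$. For an infinite set $G$, define
\[
  K_G=\{t\in2^\N:\text{for each $n$, infinitely many $x\in G$ have
  $h(x)\restr n=t\restr n$}\}.
\]
This is a nonempty subclass of $\Omega$. It is $\Pi^0_1(G')$, because the
finiteness of a $G$-computable set is a $\Sigma^0_1(G')$ property.

For the intervals, let $s_0=0$, and let $s_{i+1}$ be the least stage greater than
$s_i$ by which a fixed computable enumeration of $\emptyset'$ has settled below
$i$. The intervals $I_i=[s_i,s_{i+1})$ form a $\emptyset'$-computable partition of
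$\N$. The \emph{label} of $x\in I_i$ is $\tau_x=h(x)\restr i$. A standard
domination argument shows that a weak set realizes patterns from $K_G$ inside a
single interval.

\begin{lem}\label{scale}
Let $G$ be weak, let $u_1,\dots,u_n\in K_G$ be pairwise $\equiv_k$, and let
$r\in\N$. There are $i\geq r$ and $x_1,\dots,x_n\in G\cap I_i$ whose labels are
pairwise $\equiv_k$ and satisfy $\tau_{x_a}\restr r=u_a\restr r$ for all $a$.
\end{lem}
\begin{proof}
Given $v$, search for $x_1,\dots,x_n\in G$, all at least $v$, such that
$h(x_a)\restr r=u_a\restr r$ for all $a$ and the strings $h(x_a)\restr v$ are
pairwise $\equiv_k$. This search is $G$-computable, and it succeeds because the
$u_a$ belong to $K_G$. Let $f$ be an increasing $G$-computable function such that
$f(v)$ bounds the numbers found.

If $f(s_i)\geq s_{i+1}$ for almost all $i$, then by iterating $f$ the oracle $G$
computes an upper bound for $i\mapsto s_i$. It then computes $\emptyset'$, which is
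impossible. So $f(s_i)<s_{i+1}$ for some $i\geq r$. The numbers found for $v=s_i$
lie in $I_i$, and they are as required because $i\leq s_i$.
\end{proof}

Now we describe the coloring steps. Fix a computable sequence of distinct odd primes
$p_j>2j2^j$. An \emph{instruction of level $j$} is a pair $(\beta,q)$ with
$\beta\in2^j$ and $q<j$. Code these $j2^j$ instructions, computably in $j$, by
distinct residues modulo $p_j$. Call the remaining residues \emph{idle}; they are
more than half of all residues.

For $z\in2^\N$ and $i\in\N$, we define partial functions
\[
  \emptyset=\chi^z_{i,i}\subseteq\chi^z_{i,i-1}\subseteq\dots\subseteq\chi^z_{i,0}
\]
from $2^i$ to $\N$. \emph{Step $j$} obtains $\chi^z_{i,j}$ from $\chi^z_{i,j+1}$ by
treating each $\equiv_j$-class $E\subseteq2^i$ as follows.
\begin{itemize}
\item If $E$ meets $\dom\chi^z_{i,j+1}$, do nothing on $E$.
\item Otherwise, compute $o_j^i(z\restr i,\tau)$ modulo $p_j$ for $\tau\in E$. By
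  (O1) the choice of $\tau$ does not matter. If the residue is idle, do nothing on
  $E$. If it codes $(\beta,q)$, give the value $q$ to every member of $E$ which
  extends $\beta$.
\end{itemize}
By (O1), $\chi^z_{i,m}$ is computed from the bits of $z$ at the positions in $N_m$
below $i$. All these positions lie on tracks in $[m,i)$. The first clause gives the
sparseness we need.

\begin{lem}\label{sparse}
If $k\leq i$ and $E\subseteq2^i$ is an $\equiv_k$-class, then all members of
$E\cap\dom\chi^z_{i,k}$ have the same first $k$ bits.
\end{lem}
\begin{proof}
Suppose this set is nonempty, and let $j\geq k$ be the largest step at which a
member of $E$ receives a value. Since $E$ lies in one $\equiv_j$-class, the members
of $E$ which receive a value at step $j$ all extend one string of length $j$. At
each step $j'$ with $k\leq j'<j$, the $\equiv_{j'}$-class containing $E$ already
meets the domain, so nothing is done on it.
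\end{proof}

\begin{defi}
For $x\in I_i$, let $\chi(x)=q$ if there is an $m\leq i$ such that all tracks in
$[m,i)$ are frozen and $\chi^z_{i,m}(\tau_x)=q$ for some, or equivalently every,
$z\in\Omega$.
\end{defi}

The functions $\chi^z_{i,m}$ are nested, so $\chi$ is single-valued. Its graph is
c.e.\ in $\emptyset'$, so it is partial $\emptyset'$-computable.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be weak, and let $g$ be bounded and $G'$-computable. Suppose that
$\chi(x)\neq g(x)$ for all $x\in G$. For each $m$, let
\[
  \cZ_m=\{z\in\Omega:\chi^z_{i,m}(\tau_x)\neq g(x)
  \text{ for all $i\geq m$ and all $x\in G\cap I_i$}\}.
\]
These classes are effective, uniformly in $m$, and $\cZ_m\subseteq\cZ_{m+1}$.

We claim that some $\cZ_m$ is nonempty. If not, then by compactness $G'$ computes a
function $f$ such that, for every $m$ and every $z\in\Omega$, there are
$i\in[m,f(m)]$ and $x\in G\cap I_i$ with $\chi^z_{i,m}(\tau_x)=g(x)$. By
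Lemma~\ref{freeze}, there is an $m$ for which all tracks in $[m,f(m)]$ are frozen.
Take this $m$ and any $z\in\Omega$. The corresponding $x$ then satisfies
$\chi(x)=g(x)$, a contradiction.

So we can fix $m$, greater than all values of $g$, with $\cZ_m\neq\emptyset$. We
will find a member of $\cZ_m$ which violates the definition of that class.

\smallskip
\emph{Choosing the pattern.} Let $n=mp_m+1$, and fix $\beta\in2^m$ with
$K_G\cap[\beta]\neq\emptyset$. By Lemma~\ref{split}, this class contains $n$
pairwise $\equiv_m$-inequivalent points. Let $r\geq m$ separate any two of them at
level $m$. Apply Lemma~\ref{merge} to the class of $n$-tuples from $K_G$ which agree
with these points below $r$. Increasing the resulting level if necessary, we obtain
$k>r$ and $t_1,\dots,t_n\in K_G\cap[\beta]$ which are pairwise $\equiv_k$, and any
two of which are separated by $r$ at level $m$.

By Lemma~\ref{split} there is a $z\in\cZ_m$ with $z\not\equiv_k t_1$. Let $r'\geq r$
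separate $z$ from $t_1$, and hence from every $t_a$, at level $k$. Let $\cC$ be the
class of tuples in $\prod_a(K_G\cap[t_a\restr r'])$ whose entries are pairwise
$\equiv_k$. Let $\cT$ be its first projection, and put
\[
  \cR=\cZ_m\cap[z\restr r'],\qquad L=\prod_{m\leq j<k}p_j.
\]
Lemma~\ref{osc} gives $l\geq k$, a tuple $(u_1,\dots,u_n)\in\cC$, and a finite set
$F\subseteq\cR$ with the following properties. The set $F$ lies in one
$\equiv_l$-class, which does not contain $u_1$, and $o_k^l(y,u_1)$ takes every value
modulo $L$ as $y$ ranges over $F$. Let $r''\geq\max(r',l)$ separate the members of
$F$ from $u_1$ at level $l$. By Lemma~\ref{scale} there are $i\geq r''$ and
$x_1,\dots,x_n\in G\cap I_i$ whose labels $\tau_a=\tau_{x_a}$ are pairwise
$\equiv_k$ and satisfy $\tau_a\restr r''=u_a\restr r''$.

\smallskip
\emph{Choosing the instructions.} For $y\in F$, let
$\gamma(y)=o_k^i(y\restr i,\tau_1)$. By (O2),
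\[
  \gamma(y)=o_k^l(y,u_1)+o_l^i(y\restr i,\tau_1),
\]
and by (O1) the last term is the same for all $y\in F$. Hence $\gamma(y)$ takes
every value modulo $L$. Since the $\tau_a$ are pairwise $\equiv_k$, we have
$o_k^i(y\restr i,\tau_a)=\gamma(y)$ for all $a$. Moreover, $y$ agrees with $z$ below
$r'$, and $\tau_a$ agrees with $t_a$ below $r'$. So (O2) gives
\begin{equation}\label{eq:shift}
  o_j^i(y\restr i,\tau_a)=o_j^k(z,t_a)+\gamma(y)
  \qquad(m\leq j<k,\ \ 1\leq a\leq n).
\end{equation}

As $n>mp_m$, there are distinct indices $a,b$ with
\[
  g(x_a)=g(x_b)\qquad\text{and}\qquad
  o_m^k(z,t_a)\equiv o_m^k(z,t_b)\pmod{p_m}.
\]
Let $q=g(x_a)<m$. By \eqref{eq:shift}, one value of $\gamma(y)$ modulo $p_m$ makes
both $o_m^i(y\restr i,\tau_a)$ and $o_m^i(y\restr i,\tau_b)$ code $(\beta,q)$. For
$m<j<k$, all but at most $2j2^j<p_j$ values of $\gamma(y)$ modulo $p_j$ make both
$o_j^i(y\restr i,\tau_a)$ and $o_j^i(y\restr i,\tau_b)$ idle. By the Chinese
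remainder theorem, we can fix $y\in F$ meeting all these requirements at once.

\smallskip
\emph{Running the steps for $y$.} Let $E_a,E_b\subseteq2^i$ be the
$\equiv_m$-classes of $\tau_a$ and $\tau_b$. Both lie in a single $\equiv_k$-class.
The strings $\tau_a$ and $\tau_b$ differ at some position $\pi\in N_m$ with
$\pi<r<k$, so every member of $E_a$ differs from every member of $E_b$ at $\pi$. By
Lemma~\ref{sparse}, at most one of $E_a$ and $E_b$ meets $\dom\chi^y_{i,k}$. By
symmetry, we may assume that $E_a$ does not.

For $m<j<k$, the residue at step $j$ of the $\equiv_j$-class containing $E_a$ is
idle, so that step does nothing on $E_a$. Hence $E_a$ is disjoint from
$\dom\chi^y_{i,m+1}$, and step $m$ carries out the instruction $(\beta,q)$ on
$E_a$. Since $\tau_a$ extends $\beta$, we get
\[
  \chi^y_{i,m}(\tau_{x_a})=q=g(x_a).
\]
This contradicts $y\in F\subseteq\cZ_m$.
\end{proof}

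\subsection{The strength of $\IndE{k}$}

Given $X$, let $\chi$ be as in Theorem~\ref{main}. Let $c(x,y)$ be the result of
running the computation of $\chi(x)$ for $y$ steps with the stage-$y$ approximation
to $X'$, or $0$ if it does not halt in that time. Let $c_2=\min(c,1)$. Both
functions are $X$-computable, and
\begin{equation}\label{eq:limit}
  \lim_y c(x,y)=\chi(x)\qquad\text{whenever $\chi(x)$ is defined.}
\end{equation}

\begin{thm}\label{eqthm}
For every $X$ there is an $X$-computable instance of $\IndE{2}$ all of whose
solutions $H$ satisfy $(X\oplus H)'\gg X'$. Consequently:
\begin{enumerate}
\item $\COH\lec\IndE{2}$;
\item $\IndE{2}\not\leq_\omega\SRT^2_\N$, and in particular
  $\IndE{2}\not\lec\SRT^2_\N$;
\item $\IndE{k}\equiv_\omega\RT^2_2$ for all $k\geq2$ and for $k=\N$.
\end{enumerate}
\end{thm}
\begin{proof}
The instance is $c_2$. Let $H$ be a solution, of color $q$. The set of columns met
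by $H$ is infinite and c.e.\ in $H$, so it has an infinite $H$-computable subset
$G$. Each $x\in G$ has $c_2(x,y)=q$ for infinitely many $y$, so $\chi(x)\neq1-q$ by
\eqref{eq:limit}. Theorem~\ref{main}, applied with the constant function $1-q$,
gives $(X\oplus G)'\gg X'$. Hence $(X\oplus H)'\gg X'$.

Now (1) follows from Theorem~\ref{JS}, taking $X$ to be the given instance of
$\COH$. For (2), the ideal of Theorem~\ref{MP} is an $\omega$-model of $\SRT^2_\N$
which contains no solution to the computable instance obtained from $X=\emptyset$.

For (3), Theorem~\ref{Gill} gives $\IndE{k}\leq_\omega\RT^2_2$. For the converse we
use the decomposition from \cite{CJS}. Let $f$ be an instance of $\RT^2_k$. By (1),
one application of $\IndE{2}$ yields a set $C$ which is cohesive for all the sets
$\{y>x:f\{x,y\}=j\}$. The restriction of $f$ to $[C]^2$ is stable. So by
Theorem~\ref{Gill}, one application of $\IndE{k}$ to a coloring computable from
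$f\oplus C$ yields a homogeneous set for $f$.
\end{proof}

Combining this with Theorem~\ref{Gill}, we have for all $k\geq2$
\[
  \SRT^2_k<_{\mathrm c}\IndE{k}<_{\mathrm c}\RT^2_k
  \qquad\text{and}\qquad
  \SRT^2_k<_\omega\IndE{k}\equiv_\omega\RT^2_k.
\]
The lower bound on jumps in Theorem~\ref{eqthm} is exact.

\begin{cor}
A set $Y$ computes the jump of some solution to each computable instance of
$\IndE{2}$ if and only if $Y\gg\emptyset'$.
\end{cor}
\begin{proof}
Necessity is Theorem~\ref{eqthm}. Sufficiency follows from Theorem~\ref{CJS} and
the reduction $\IndE{2}\leW\RT^2_2$.
\end{proof}

\section{Other Ramsey-type principles}\label{sec:other}

Theorem~\ref{main} applies equally to the following problems.
\begin{itemize}
\item $\Sub$: given $X$ and a $\Sigma^0_2(X)$ definition of a set $A$, find an
  infinite subset of $A$ or of its complement.
\item $\IPT^2_2$, the increasing polarized Ramsey theorem: given
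  $f\colon[\N]^2\to2$, find infinite sets $H_0,H_1$ such that $f\{x,y\}$ is the same
  for all $x\in H_0$ and $y\in H_1$ with $x<y$.
\item $\TS^2$, the thin set theorem for pairs: given $f\colon[\N]^2\to\N$, find an
  infinite set $H$ such that $f$ omits some value on $[H]^2$.
\item $\EM$, the Erd\H{o}s--Moser theorem: given a tournament on $\N$, find an
  infinite transitive subtournament.
\end{itemize}
Whether $\IPT^2_2$ or $\EM$ implies $\COH$ is discussed in \cite{PateyOpen}.

\begin{thm}\label{others}
For every $X$, each of these four problems has an $X$-computable instance all of
whose solutions $H$ satisfy $(X\oplus H)'\gg X'$. Hence $\COH$ is computably
reducible to each of them. Moreover, $\IPT^2_2\equiv_\omega\RT^2_2$ and
$\RT^2_2\leq_\omega\Sub$.
\end{thm}
\begin{proof}
Let $\chi$, $c$ and $c_2$ be as in \eqref{eq:limit}.

We first note that $\IndE{2}$ is computably reducible to $\Sub$ and to $\IPT^2_2$.
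Let $d$ be a $2$-coloring of $\E$, and let $A$ be the set of $x$ with $d(x,y)=0$ for
almost all $y$. If $G$ is an infinite subset of $A$, then the points of color $0$ in
the columns $x\in G$ form a solution to $d$. If $G$ is an infinite subset of the
complement, then the points of color $1$ do. Next put $f\{x,y\}=d(x,y)$ for $x<y$.
If $(H_0,H_1)$ is an $\IPT^2_2$-solution to $f$, then
$\{(x,y)\in H_0\times H_1:x<y\}$ is a solution to $d$. Since also
$\IPT^2_2\lec\RT^2_2$, the claims about these two problems follow from
Theorem~\ref{eqthm}.

For $\TS^2$, put $f\{x,y\}=c(x,y)$ for $x<y$. If $f$ omits $q$ on $[H]^2$, with $H$
infinite, then $\chi(x)\neq q$ for all $x\in H$ by \eqref{eq:limit}. Apply
Theorem~\ref{main} with the constant function $q$.

For $\EM$, orient the pair $x<y$ by $x\to y$ if $c_2(x,y)=0$, and by $y\to x$
otherwise. If $\chi(x)=0$ then $x\to y$ for almost all $y$, and if $\chi(x)=1$ then
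$y\to x$ for almost all $y$. Let $H$ be infinite and transitive, so that $\to$
linearly orders $H$. There are two cases.

Suppose that some $a\in H$ has infinitely many predecessors and infinitely many
successors in $H$. Let $G$ be its set of predecessors, which is computable from
$X\oplus H$. Every $x\in G$ has infinitely many successors, so $\chi(x)\neq1$.
Apply Theorem~\ref{main} to $G$ and the constant function $1$.

Otherwise, each $x\in H$ has either finitely many predecessors or finitely many
successors in $H$, and not both. Put $g(x)=1$ in the first case and $g(x)=0$ in the
second. Both cases are $\Sigma^0_2(X\oplus H)$, so $g$ is
$(X\oplus H)'$-computable. If $g(x)=1$ then $x$ has infinitely many successors, so
$\chi(x)\neq1$. Likewise, if $g(x)=0$ then $\chi(x)\neq0$. Apply
Theorem~\ref{main} to $H$ and $g$.

The reductions from $\COH$ now follow from Theorem~\ref{JS}.
\end{proof}

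\begin{cor}
There is a $\Sigma^0_2$ set $A$ such that every infinite subset of $A$ or of its
complement has a jump of PA degree relative to $\emptyset'$. More generally, for
each instance $X$ of $\COH$ there is a $\Sigma^0_2(X)$ set $A$ such that $X\oplus G$
computes a solution to $X$ whenever $G$ is an infinite subset of $A$ or of its
complement. \qed
\end{cor}

Thus $\COH$ is omnisciently computably reducible to the pigeonhole principle for two
colors. By Theorem~\ref{MP}, $\Sigma^0_2$ cannot be replaced by $\Delta^0_2$ here.

\section{Further directions}\label{sec:further}

Our implications are proved for $\omega$-models, and we do not claim that they hold
over $\RCA$. The proof of Lemma~\ref{osc} maximizes over all fans, which in effect
iterates Lemmas~\ref{split} and~\ref{merge} a number of times depending on $G$. We
do not see how to do this with $\Sigma^0_1$ induction, or even with $\Sigma^0_2$
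induction.

\begin{qu}
Does $\RCA$ prove that $\IndE{2}$ implies $\COH$? If not, how much induction is
needed? The same may be asked of $\IPT^2_2$, $\TS^2$ and $\EM$.
\end{qu}

Our reduction also consults the instance of $\COH$ when it computes the cohesive
set.

\begin{qu}
Is $\COH$ strongly computably reducible to $\IndE{\N}$? That is, can the coloring be
chosen so that every monochromatic copy of $\E$ computes a cohesive set on its own?
\end{qu}

Finally, although $\IndE{2}$ lies strictly between $\SRT^2_2$ and $\RT^2_2$ under
$\lec$, it falls together with $\RT^2_2$ in $\omega$-models. Other structures might
behave differently.

\begin{qu}
Is there an indivisible structure whose indivisibility problem lies strictly between
$\SRT^2_2$ and $\RT^2_2$ under $\leq_\omega$?
\end{qu}

\end{document}
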